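\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OR}{\overline{\R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\PN}{\Cal P(\N)}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\begin{document}

\title{The exact complexity of tame Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi constructed a Cantor set $K$ for which $(\R,<,+,\cdot,K)$ defines only Borel sets. We show that all these sets are boolean combinations of $F_\sigma$ sets. This bound is optimal and confirms a suggestion of Friedman, Kurdyka, Miller and Speissegger. Such a Cantor set exists over every o-minimal expansion of the real field in a countable language, and over the real field it can be chosen so that the theory is decidable. The proof rests on a dichotomy: if an expansion of the real field by constructible sets defines a Cantor set, then it either satisfies this bound or defines sets on every projective level. In the absence of a definable Cantor set, an expansion by a compact set can define only Borel sets and yet exceed any prescribed Borel rank.
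\end{abstract}

\maketitle

\section{Introduction}

Write $\OR$ for the ordered field $(\R,<,+,\cdot)$. Finite boolean combinations of open sets are called \textbf{constructible}, and non-empty compact perfect nowhere dense subsets of $\R$ are called \textbf{Cantor sets}. We study the following question.
\begin{center}
\emph{How simple can the definable sets be in an expansion of $\OR$ by a Cantor set?}
\end{center}
Friedman, Kurdyka, Miller and Speissegger \cite{FKMS} found such an expansion that does not define $\N$, although it defines sets on every projective level. They suggested that for some other Cantor set all definable sets are boolean combinations of $F_\sigma$ sets. Hieronymi \cite{H} found a Cantor set for which all definable sets are Borel, and left the stronger statement open \cite[Remark 2]{H}. We prove it.

\begin{thmA}
Let $K=\{\sum_{n\in X}10^{-(n+1)!} : X\subseteq\N\}$. Every set definable in $(\OR,K)$ is a boolean combination of $F_\sigma$ sets, and the theory of $(\OR,K)$ is decidable.
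\end{thmA}

No Cantor set does better: the number of $F_\sigma$ sets needed is never bounded (Corollary \ref{cor:optimal}). In particular, $(\OR,K)$ defines non-constructible sets.

Theorem B of \cite{H} gives the Borel bound over every exponentially bounded o-minimal expansion of $\OR$. By recent work of Chernikov, Kaplan and Padgett \cite{CKP}, there are o-minimal expansions that are not exponentially bounded. Say that an expansion of $\OR$ \textbf{has a growth bound} if some function $\R\to\R$, not necessarily definable, eventually dominates each definable one. Besides the exponentially bounded structures, this includes every o-minimal expansion of $\OR$ in a countable language (Lemma \ref{lem:fast}). A set is $D_\Sigma$ if it is a coordinate projection of a closed definable set \cite{MS}. Such sets are $F_\sigma$.

\begin{thmB}
Let $\Cal R$ be an o-minimal expansion of $\OR$ that has a growth bound. There is a Cantor set $K$ such that every set definable in $(\Cal R,K)$ is a boolean combination of $D_\Sigma$ sets. If $\Cal R$ is exponentially bounded, then the Cantor set of \cite{H} has this property.
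\end{thmB}

The step from Borel sets to the optimal bound does not depend on the choice of $K$.

\begin{thmC}
Let $\Cal S$ be an expansion of $\OR$ by constructible sets that defines a Cantor set $C$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] Every definable set is a boolean combination of $D_\Sigma$ sets.
\item[(ii)] For every $n\geq1$ some definable subset of $C^3$ is in $\bS^1_{n+1}\setminus\bS^1_n$.
\end{itemize}
\end{thmC}

One might expect Theorem C to hold for all expansions by constructible sets. In fact, without a definable Cantor set there is no bound on the Borel rank.

\begin{thmD}
Let $\Cal R$ be as in Theorem B and let $Y\subseteq 2^\N$ be Borel. There is a compact $E\subseteq\R$ such that every set definable in $(\Cal R,E)$ is Borel, and $Y$ is a continuous preimage of a subset of $\R$ definable in $(\OR,E)$.
\end{thmD}

The proofs do not use the quantifier elimination of \cite{H}. In Sections \ref{sec:K}--\ref{sec:buechi} we show directly that the structure induced on a sparse Cantor set is definable in B\"uchi's monadic structure. The idea of this reduction is due to Hieronymi, and the o-minimal tools go back to \cite{FM1,FKMS}. In Section \ref{sec:rank} we assign a rank to families of subsets of $\N$, and show that unbounded finite ranks lead to case (ii) of Theorem C. In Section \ref{sec:main} a bound on the finite ranks is used twice: to replace a real quantifier by quantifiers over a countable set, and to eliminate the latter. Section \ref{sec:D} proves Theorem D by a variant of Steel's forcing with tagged trees \cite{Steel}.

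\subsection*{Remarks}

\noindent\textbf{1.} Hieronymi and Walsberg \cite{HW2} recently proved Miller's conjecture: if an expansion of $\OR$ by constructible sets does not define $\N$, then each definable set has interior or is nowhere dense. They work with the hierarchy generated from the $D_\Sigma$ sets by boolean operations and projections. By Theorem C, in the presence of a Cantor set this hierarchy either collapses to its first level or does not collapse at all. We do not use their theorem.

\smallskip\noindent\textbf{2.} Decidable expansions of $(\R,<,+)$ by Cantor sets were known; see \cite[Remark 5]{H} and \cite{BH}. We know of no earlier example over the field.

\smallskip\noindent\textbf{3.} Theorem B says nothing about o-minimal structures without a growth bound. Any such structure requires an uncountable language.

\subsection*{Notations}
Parameters are allowed in all definitions. We identify $\PN$ with $2^\N$. The quantifier $\exists^\infty$ means ``for infinitely many''. The distance to the empty set is $+\infty$. Our references for o-minimality and descriptive set theory are \cite{vdD} and \cite{Kechris}.

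\section{Construction of $K$}\label{sec:K}

Let $\Cal R$ be an o-minimal expansion of $\OR$. In this section and the next, definability of real sets refers to $\Cal R$. Up to taking reciprocals, the following notion is from Friedman and Miller \cite{FM2}.

\begin{defn}
A sequence $(a_n)$ of positive reals with limit $0$ is \textbf{fast} if for every definable $\gamma:(0,\infty)\to(0,\infty)$ we have $a_{n+1}<\gamma(a_n)$ for all large $n$.
\end{defn}

\begin{lem}\label{lem:fast}
If the language of $\Cal R$ is countable, then $\Cal R$ has a growth bound. If $\Cal R$ has a growth bound, then there is a fast sequence with $a_0\leq 1/2$ and $a_{n+1}\leq a_n/4$ for all $n$.
\end{lem}
\begin{proof}
Let $f:\R^m\times\R\to\R$ be $\emptyset$-definable. By cell decomposition, $\R^m$ is a countable union of compact sets $L$ such that $f$ is continuous on $L\times[t_L,\infty)$ for some $t_L$. If the language is countable, each definable unary function is thus eventually bounded by one of countably many functions $t\mapsto\max_{b\in L}f(b,t)$. Diagonalizing gives a growth bound. Given a growth bound $G\geq 1$, choose $a_{n+1}<\min\{a_n/4,1/G(1/a_n)\}$.
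\end{proof}

Fix a fast sequence $(a_n)$ and put
\[
h(X):=\sum_{n\in X}a_n\quad(X\subseteq\N),\qquad K:=h(\PN).
\]
We apply $h$ to tuples coordinatewise. Since $a_{n+1}/a_n\to0$, the map $h$ is continuous and $K$ is a Cantor set.

The sequence $10^{-(n+1)!}$ is fast for $\OR$. The Cantor set of \cite{H} is obtained from $a_n=q_n^{-1}-q_{n+1}^{-1}$, where $\exp_m(q_n)/q_{n+1}\to0$ for every iterate $\exp_m$ of $\exp$. This sequence is fast whenever $\Cal R$ is exponentially bounded.

\subsection*{The monadic theory of $\N$}
Let $\Cal B$ be the two-sorted structure $(\N,\PN,<,\in)$. The first part of the next fact is due to B\"uchi \cite{Buchi}. The second was derived by B\"uchi and Landweber \cite{BL} from McNaughton's theorem \cite{McN}.

\begin{fact}\label{fact:buechi}
The theory of $\Cal B$ is decidable, and every subset of $\PN^n$ definable in $\Cal B$ is Borel.
\end{fact}

\section{Preliminaries from o-minimality}

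\subsection*{Large sets}
Call $\R^0$ \textbf{large}, and its empty subset not large. For $r\geq1$, call a definable $S\subseteq\R^r$ large if
\[
S':=\{t\in\R^{r-1} : (t,s)\in S\text{ for all sufficiently small }s>0\}
\]
is large. By o-minimality the large sets form an ultrafilter of definable subsets of $\R^r$. In a definable family, largeness is a definable condition on the parameter. The next lemma is a version of \cite[1.3]{FKMS}.

\begin{lem}\label{lem:corner}
Let $r\geq1$ and let $S\subseteq\R^r$ be large. There are $\varepsilon>0$ and a continuous definable $\gamma$ on $(0,\varepsilon]$ with $0<\gamma(s)\leq s$ such that $S$ contains
\[
\Delta_r(\varepsilon,\gamma):=\{t : 0<t_1\leq\varepsilon,\ 0<t_{i+1}\leq\gamma(t_i)\text{ for }1\leq i<r\}.
\]
\end{lem}
\begin{proof}
This is clear for $r=1$. For $r>1$ and $t\in S'$ put $\eta(t):=\sup\{s\in(0,1]:\{t\}\times(0,s)\subseteq S\}$. By cell decomposition $\eta$ is continuous on a large subset of $S'$. By induction this subset contains some $\Delta_{r-1}(\varepsilon,\gamma)$. For $0<s\leq\varepsilon$ the set $\{t\in\Delta_{r-1}(\varepsilon,\gamma):t_{r-1}\geq s\}$ is compact. Hence the minimum $\gamma'(s)$ of $\gamma(s)$ and the values of $\eta/2$ on this set is positive. Take $\varepsilon'\leq\varepsilon$ such that $\gamma'$ is continuous on $(0,\varepsilon']$. Then $\Delta_r(\varepsilon',\gamma')\subseteq S$.
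\end{proof}

\subsection*{Convergent sequences in $K^n$}
Let $X,Y\in\PN^n$ and put $w_j:=Y(j)-X(j)\in\{-1,0,1\}^n$. Let $j_1<\dots<j_r$ be the indices $j$ for which $w_j$ is not in the linear span of $w_0,\dots,w_{j-1}$. The \textbf{frame} of $(X,Y)$ is $v=(v_1,\dots,v_r):=(w_{j_1},\dots,w_{j_r})$. There are finitely many frames. That $(X,Y)$ has a given frame is expressed in $\Cal B$ by a formula that quantifies only over $\N$. For $t\in\R^r$ we write $tv:=\sum_it_iv_i$.

\begin{lem}\label{lem:frame}
Suppose that $Y_k\to X$ in $\PN^n$ and that each $(X,Y_k)$ has frame $v$. Let $Z\subseteq\R^n$ be definable. If $S:=\{t:h(X)+tv\in Z\}$ is large, then $h(Y_k)\in Z$ for all large $k$. Otherwise $h(Y_k)\notin Z$ for all large $k$.
\end{lem}
\begin{proof}
By taking complements we may assume that $S$ is large. We may also assume $r\geq1$. Suppressing $k$ from the notation, write $w_j=\sum_i\lambda_{j,i}v_i$. The $\lambda_{j,i}$ come from a fixed finite set, $\lambda_{j,i}=0$ for $j<j_i$, and $\lambda_{j_i,i}=1$. We have $h(Y_k)=h(X)+tv$ with $t_i=\sum_j\lambda_{j,i}a_j$. As $k\to\infty$ we have $j_1\to\infty$, and therefore $t_i/a_{j_i}\to1$. Take $\varepsilon,\gamma$ from Lemma \ref{lem:corner}. Since $(a_n)$ is fast, for large $k$ we get $0<t_1\leq\varepsilon$ and
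\[
0<t_{i+1}\leq2a_{j_i+1}<\min\gamma\big([a_{j_i}/2,2a_{j_i}]\big)\leq\gamma(t_i).
\]
Thus $t\in S$.
\end{proof}

\begin{cor}\label{cor:trace}
Let $\Cal X\subseteq\PN^n$ be closed.
\begin{itemize}
\item[(i)] Let $Z\subseteq\R^n$ be definable. For $Y\in\Cal X$, the condition $h(Y)\in Z$ is expressed by a formula of $\Cal B$ that quantifies only over $\N$ and whose set parameters are coordinates of elements of $\Cal X$.
\item[(ii)] Let $f:\R^{m+n}\to\R$ be definable. There are finitely many definable $g_v:\R^{m+n}\to\R$ such that $\cl f(x,h(\Cal X))\subseteq\bigcup_vg_v(x,h(\Cal X))$ for all $x\in\R^m$.
\end{itemize}
\end{cor}
\begin{proof}
(i) By Lemma \ref{lem:frame}, each $X\in\Cal X$ has a basic clopen neighborhood on which the truth of $h(Y)\in Z$ depends only on the frame of $(X,Y)$. Finitely many of these neighborhoods cover $\Cal X$.

(ii) For each frame $v$ let $g_v(x,c)$ be the unique $y$ such that $\{t:|f(x,c+tv)-y|<\varepsilon\}$ is large for all $\varepsilon>0$, and $0$ if there is no such $y$. Suppose $y=\lim_kf(x,h(Y_k))$ with $Y_k\in\Cal X$. After passing to a subsequence, $Y_k\to X\in\Cal X$ and the frame $v$ of $(X,Y_k)$ is constant. Then $y=g_v(x,h(X))$ by Lemma \ref{lem:frame}.
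\end{proof}

\section{B\"uchi expressibility}\label{sec:buechi}

Let $\Cal C_1,\dots,\Cal C_k\subseteq\PN$ be non-empty and closed, with union $\Cal C$, and let $L_i:=h(\Cal C_i)$. A formula is \textbf{bounded} if it has the form
\[
Q_1c_1\in L_{i_1}\ \dots\ Q_nc_n\in L_{i_n}\ \varphi(x,c),
\]
where the $Q_j$ are quantifiers and $\varphi$ is a formula of $\Cal R$. The following argument is modelled on Friedman and Miller \cite{FM1}.

\begin{prop}\label{prop:bounded}
In $(\Cal R,L_1,\dots,L_k)$ every formula is equivalent to a bounded one.
\end{prop}
\begin{proof}
Up to equivalence, the bounded formulas include the atomic ones and are closed under boolean operations. Consider $\exists y\,\psi(x,y)$, where $\psi$ is bounded with matrix $\varphi(x,y,c)$. Let $L:=L_{i_1}\times\dots\times L_{i_n}$. By o-minimality there are $p\geq 1$ and functions $f_1,\dots,f_p$ definable in $\Cal R$ such that each boundary point of $\{y:\varphi(x,y,c)\}$ is some $f_i(x,c)$. Let $B_x$ be the closure of $\bigcup_if_i(x,L)$. On each component of $\R\setminus B_x$ the truth value of $\varphi(x,y,c)$ is independent of $y$ for every $c\in L$. Hence so is that of $\psi(x,y)$.

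If $\psi(x,y)$ has a solution, it therefore has one of the form $(b+b')/2+e$ with $b,b'\in B_x$ and $e\in\{-1,0,1\}$. By Corollary \ref{cor:trace}(ii), $\exists y\,\psi$ is equivalent to a finite disjunction of formulas
\[
\exists d,d'\in L\ \ \psi\big(x,(g(x,d)+g'(x,d'))/2+e\big)
\]
with $g,g'$ definable in $\Cal R$.
\end{proof}

\begin{cor}\label{cor:induced}
If $Z\subseteq\R^m$ is definable in $(\Cal R,L_1,\dots,L_k)$, then $\{X\in\Cal C^m:h(X)\in Z\}$ is definable in the two-sorted structure $(\N,\Cal C,<,\in,\Cal C_1,\dots,\Cal C_k)$. In particular, every subset of $K^m$ definable in $(\Cal R,K)$ is $\bS^1_1$.
\end{cor}
\begin{proof}
Apply Corollary \ref{cor:trace}(i) to the matrix of a bounded formula defining $Z$. For the last statement use Fact \ref{fact:buechi} and the continuity of $h$.
\end{proof}

\begin{prop}\label{prop:decidable}
For $a_n=10^{-(n+1)!}$ the theory of $(\OR,K)$ is decidable.
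\end{prop}
\begin{proof}
By Tarski's theorem the proof of Proposition \ref{prop:bounded} is effective for $\OR$, and it introduces no parameters. So we can compute from any sentence an equivalent bounded sentence with quantifier-free matrix. By Fact \ref{fact:buechi} it remains to compute from $p\in\Z[x_1,\dots,x_n]$ a parameter-free formula of $\Cal B$ expressing $p(h(X))>0$.

Let $d\geq1$ bound the degree of $p$, and let $D$ be $(d+1)^d$ times the sum of the absolute values of its coefficients. Put $b_j:=10^{-j!}$ and choose $N\geq d$ with $2Db_{N+1}<b_N^d$. Write $h(X_i)=u_i+\sum_{j>N}\epsilon_{ij}b_j$, where $\epsilon_{ij}\in\{0,1\}$ and $u_i=\sum_{1\leq j\leq N}\epsilon_{ij}b_j$. Expanding, we obtain
\[
p(h(X))=\sum_\mu c_\mu10^{-e(\mu)},\qquad e(\mu):=\sum_{j\in\mu}j!,
\]
where $\mu$ ranges over the multisets of at most $d$ integers greater than $N$. Here $c_\mu\in b_N^d\Z$ and $|c_\mu|\leq D$.

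Since $N\geq d$, we have $e(\mu)>e(\mu')$ whenever the largest integer with different multiplicities in $\mu$ and $\mu'$ occurs more often in $\mu$. So the $e(\mu)$ are distinct multiples of $(N+1)!$, and their order is definable in $(\N,<)$. By the choice of $N$, the sum has the sign of its first non-zero coefficient, if there is one. Finally, $c_\mu$ is computed from finitely many possible data: the $u_i$, the multiplicities in $\mu$, and the digits $\epsilon_{ij}$ with $j\in\mu$. This gives the formula.
\end{proof}

\section{Ranks of definable families}\label{sec:rank}

In this section and the next, $\Cal S$ is an expansion of $\OR$ that defines a Cantor set $C$, and definability refers to $\Cal S$.

\subsection*{Coding subsets of $\N$}
The following is essentially \cite[Theorem B]{HW1}. We include a proof because we need the topological information.

\begin{lem}\label{lem:code}
There are a strictly decreasing sequence $\delta_n\to0$ with definable range, and a continuous map $\sigma:C\to\PN$ with a continuous right inverse, such that $\{(\delta_n,c):n\in\sigma(c)\}$ is definable.
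\end{lem}
\begin{proof}
Call the bounded complementary intervals of $C$ gaps. The gaps of length at least $t$ cut $C$ into finitely many clopen $t$-pieces. Choose gaps $I_0<I_1<\cdots$ of lengths $\delta_n$ such that $\delta_{n+1}\leq\delta_n/2$, each $\delta_n$-piece contains at least two $\delta_{n+1}$-pieces, and no gap between $I_n$ and $I_{n+1}$ is longer than $I_{n+1}$. For $I_{n+1}$ one can take a longest gap inside a sufficiently short interval starting at $\sup I_n$. Let $b:=\sup\bigcup_nI_n$. The $I_n$ are exactly the gaps in $[\inf I_0,b]$ that are longer than every gap between them and $b$. So the range of $(\delta_n)$ is definable.

Let $n\in\sigma(c)$ if and only if the $\delta_{n+1}$-piece of $c$ is not the leftmost one in the $\delta_n$-piece of $c$. Choosing the first or second piece at each step gives a continuous right inverse.
\end{proof}

\begin{cor}\label{cor:optimal}
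For each $k$ there is a definable set that is not a boolean combination of $k$ many $F_\sigma$ sets.
\end{cor}
\begin{proof}
From a universal $F_\sigma$ set one gets a boolean combination $U\subseteq2^\N\times2^\N$ of $F_\sigma$ sets whose fibers include all boolean combinations of $k$ many $F_\sigma$ sets. The set $\{x:(x,x)\notin U\}$ is not among these fibers, but it is a boolean combination of $r$ many $F_\sigma$ sets for some $r$. Each $F_\sigma$ subset of $2^\N$ is a continuous preimage of the set of finite subsets of $\N$ \cite[23.A]{Kechris}, hence of the definable set $\{c:\sigma(c)\text{ is finite}\}$. So $\{x:(x,x)\notin U\}$ is a continuous preimage of a definable subset of $C^r$.
\end{proof}

From now on we identify the index $n$ with $\delta_n$. Through $\sigma$, every subset of $\N$ is definable and we may quantify over subsets of $\N$. Every $g:\N\to\N$ has a definable nondecreasing majorant: take a sufficiently sparse infinite set $M$, and send $l$ to the second element of $M\cap[l,\infty)$.

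\subsection*{Ranks}
\begin{defn}
For non-empty $\Cal E\subseteq\PN$, let $\rk\Cal E\in\N\cup\{\infty\}$ be the supremum of all $k$ such that
\[
\exists^\infty j_1\dots\exists^\infty j_k\ \exists E\in\Cal E\quad\{j_1,\dots,j_k\}\subseteq E.
\]
A family $(\Cal E_a)$, indexed by a definable set of real tuples, is \textbf{definable} if $\{(a,c):\sigma(c)\in\Cal E_a\}$ is.
\end{defn}

Let $g:\N\to\N$ be nondecreasing with $g(j)\geq j$. A set $\{j_1<j_2<\cdots\}$ is \textbf{$g$-sparse} if $g(0)<j_1$ and $g(j_i)<j_{i+1}$ for all $i$. If $\rk\Cal E<k$, then for some $g$ no member of $\Cal E$ contains a $g$-sparse set of size $k$. Indeed, the negation of the displayed formula provides a threshold for $j_{i+1}$ in terms of $j_1,\dots,j_i$. Let $g(j)$ exceed the thresholds of the finitely many such tuples with entries at most $j$.

The next result is akin to the theorem of Hummel and Skrzypczak \cite{HS} that monadic logic with the unbounding quantifier reaches all projective levels. See also \cite{BKSZ}.

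\begin{prop}\label{prop:wild}
If a definable family $(\Cal E_a)$ attains arbitrarily large finite ranks, then for every $n\geq1$ some definable subset of $C^3$ is in $\bS^1_{n+1}\setminus\bS^1_n$.
\end{prop}
\begin{proof}
Call $\{m_0<\dots<m_k\}$ \emph{$a$-full} if some member of $\Cal E_a$ meets all the intervals $[m_{i-1},m_i)$, $1\leq i\leq k$. Non-empty subsets of $a$-full sets are $a$-full. Suppose $\rk\Cal E_a=r<\infty$. Every infinite set has an $a$-full subset of size $r+1$: choose $m_0\leq j_1<m_1\leq j_2<\cdots$ in turn. Take $g$ witnessing $\rk\Cal E_a<r+1$. No $g$-sparse set of size $2r+2$ is $a$-full, since points from alternate intervals would form a $g$-sparse set of size $r+1$. By Ramsey's theorem, every infinite set therefore has an infinite subset whose $a$-full subsets are exactly the non-empty ones of size at most $k+1$, for some $k\geq r$.

Apply this successively to parameters $a_1,a_2,\dots$ whose finite ranks tend to infinity. We obtain infinite sets $M_1\supseteq M_2\supseteq\cdots$ and numbers $k_i\to\infty$. Let $M$ be infinite with each $M\setminus M_i$ finite, and let $s$ be its successor function. For $m\in M$ let $f_a(m)$ be the largest $m'\in M$ such that $M\cap[m,m']$ is $a$-full, and $m$ if there is no largest one. This is a definable family of functions, and $f_{a_i}=s^{k_i}$ eventually.

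Let $A$ be the definable set of all $a$ such that $f_a\circ s=s\circ f_a$ eventually. For $a\in A$ there is a unique $k(a)\in\N$ such that $f_a=s^{k(a)}$ eventually. The set $V:=k(A)$ is infinite, and the relation $k(a)=k(b)$ is definable. For $c=(c_0,c_1,c_2)\in C^3$ let $\rho(c)$ be the set of $(k,k')\in V^2$ such that, for infinitely many $m\in\sigma(c_0)\cap M$,
\[
\min\big(\sigma(c_1)\cap[m,\infty)\big)=s^k(m)\quad\text{and}\quad\min\big(\sigma(c_2)\cap[m,\infty)\big)=s^{k'}(m).
\]
The map $\rho:C^3\to\Cal P(V^2)$ is Borel. It is onto: list each pair of a given relation infinitely often, and realize the entries of the list on successive disjoint intervals of $M$. Moreover, $(k(a),k(b))\in\rho(c)$ is a definable condition on $(a,b,c)$.

So $\Cal S$ can quantify over elements of $V$ and over all binary relations on $V$. As $V$ is countably infinite, this is second-order arithmetic with parameters. Hence $\rho^{-1}(P)$ is definable for every projective $P\subseteq\Cal P(V^2)$. Each class $\bS^1_n$ is closed under Borel images and preimages, so $P$ and $\rho^{-1}(P)$ belong to the same classes $\bS^1_n$.
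\end{proof}

\section{Definable sets are boolean combinations of $F_\sigma$ sets}\label{sec:main}

Until the end of the proof of Proposition \ref{prop:projection} we assume:
\begin{equation}\tag{U}
\text{in every definable family $(\Cal E_a)$ the finite ranks are bounded.}
\end{equation}
The union of a definable family $(F_u)_{u\in\N^p}$ of closed sets is $D_\Sigma$, because $\{1/\delta_n:n\in\N\}$ is closed and discrete. Conversely, every $D_\Sigma$ set is the union of an increasing definable sequence of compact sets. Let $\mathfrak B$ be the class of boolean combinations of $D_\Sigma$ sets. Its members are the finite unions of differences of two $D_\Sigma$ sets.

\begin{lem}\label{lem:clopen}
Let $(F_u)_{u\in\N^p}$ be a definable family of closed subsets of $\R^m$. There are $G_0,\dots,G_{k-1}\in\mathfrak B$ and definable sequences $(H_{r,N})_{N\in\N}$ of closed sets, for $r<k$, such that the sets $G_r\cap H_{r,N}$ cover $\R^m$ and each $F_u$ has relatively open intersection with each of them.
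\end{lem}
\begin{proof}
Let $\Cal F_n$ consist of the non-empty $F_u$ with $u\in\{0,\dots,n\}^p$. Put
\[
E_{x,n}:=\{l:\delta_{l+1}<\dist(x,F)\leq\delta_l\text{ for some }F\in\Cal F_n\},\qquad\Cal E_n:=\{E_{x,n}:x\in\R^m\}.
\]
Then $\rk\Cal E_n\leq(n+1)^p$. By (U) there is $k$ with $\rk\Cal E_n<k$ for all $n$. Let $g_n$ witness this, and let $g$ be a definable nondecreasing majorant of $j\mapsto\max_{n\leq j}g_n(j)$. Then no $E_{x,n}$ contains $l_1,\dots,l_k$ with $g(n)<l_1$ and $g(l_i)<l_{i+1}$. By linear interpolation we get a continuous nondecreasing definable $\gamma:(0,\infty)\to(0,\infty)$ with $\gamma(\delta_l)=\delta_{g(l)+1}$.

For $r\leq k$ let $O_{n,r}$ be the set of $x$ for which there are $F^1,\dots,F^r\in\Cal F_n$ such that the numbers $t_0(x):=\delta_n$ and $t_i(x):=\dist(x,F^i)$ satisfy
\[
0<t_i(x)<\gamma(t_{i-1}(x))\qquad(1\leq i\leq r).
\]
These sets are open and definable uniformly in $n$. We have $O_{n,0}=\R^m$, and $O_{n,k}=\emptyset$ by the choice of $g$. Put
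\[
G_r:=\{x:\exists^\infty n\ x\in O_{n,r}\},\qquad H_{r,N}:=\R^m\setminus\bigcup_{n\geq N}O_{n,r+1}\quad(r<k).
\]
Then $G_0=\R^m$, $G_k=\emptyset$, and $\bigcup_NH_{r,N}$ is the complement of $G_{r+1}$. Hence each $G_r$ is in $\mathfrak B$, and the sets $G_r\cap H_{r,N}$ cover $\R^m$.

Let $x\in F_u\cap G_r\cap H_{r,N}$. Choose $n\geq N$ with $F_u\in\Cal F_n$ and $x\in O_{n,r}$, and fix witnesses $F^1,\dots,F^r$. For $x'$ near $x$ the same sets witness $x'\in O_{n,r}$, and $\dist(x',F_u)<\gamma(t_r(x'))$. If also $x'\in H_{r,N}$, then $x'\notin O_{n,r+1}$. This forces $\dist(x',F_u)=0$, that is, $x'\in F_u$.
\end{proof}

\begin{lem}\label{lem:number}
If $X\subseteq\R^{m+1}$ is in $\mathfrak B$, then so is $Y:=\{x:\exists n\ (x,\delta_n)\in X\}$.
\end{lem}
\begin{proof}
We may assume $X=\bigcup_iA_i\setminus\bigcup_jB_j$, with definable sequences of compact sets. The sets
\[
F_{n,i,j}:=\{x:(x,\delta_n)\in B_j\text{ or }\dist((x,\delta_n),A_i)\geq\delta_j\}
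\]
are closed, and $Y$ is the union of the sets $Y_{n,i}:=\R^m\setminus\bigcup_jF_{n,i,j}$. Apply Lemma \ref{lem:clopen} to $(F_{n,i,j})$. Then $Y_{n,i}\cap G_r\cap H_{r,N}$ is closed in $G_r\cap H_{r,N}$, hence in $G_r$. Therefore
\[
Y=\bigcup_{r<k}\Big(G_r\cap\bigcup_{n,i,N}\cl(Y_{n,i}\cap G_r\cap H_{r,N})\Big),
\]
and the inner unions are $D_\Sigma$.
\end{proof}

Thus $\mathfrak B$ is closed under the quantifiers $\exists$, $\forall$ and $\exists^\infty$ over $\N$.

\begin{prop}\label{prop:projection}
The class $\mathfrak B$ is closed under coordinate projections.
\end{prop}
\begin{proof}
Let $X=\bigcup_iA_i\setminus\bigcup_jB_j\subseteq\R^m\times\R$, with increasing definable sequences of compact sets. For $x\in\R^m$ and $i\in\N$, let $\Cal E_{x,i}$ consist of those $E\subseteq\N$ for which there is $y$ with $(x,y)\in A_i$ and
\[
\dist((x,y),B_j)\geq\delta_l\quad\text{for all }j<l\text{ in }E.
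\]
We also put $\emptyset$ into $\Cal E_{x,i}$. This family is closed under subsets, and it is closed in $\PN$ because $A_i$ is compact. The point $x$ is in the projection of $X$ if and only if some $\Cal E_{x,i}$ has an infinite member.

For finite $F\in\Cal E_{x,i}$ let $\Cal E_{x,i,F}:=\{E:F\cup E\in\Cal E_{x,i}\}$. By (U) there is $k$ exceeding all finite ranks of the families $\Cal E_{x,i,F}$. We claim that $\Cal E_{x,i}$ has an infinite member if and only if its rank is at least $k$. One direction is clear. For the other, suppose $\rk\Cal E_{x,i,F}\geq k$. Then this rank is infinite, and in particular at least $k+1$. So there is $j$ beyond $F$ with $F\cup\{j\}\in\Cal E_{x,i}$ and $\rk\Cal E_{x,i,F\cup\{j\}}\geq k$. Starting from $F=\emptyset$, we obtain an infinite set whose finite initial segments all lie in $\Cal E_{x,i}$. As $\Cal E_{x,i}$ is closed, the claim follows.

The projection of $X$ is therefore defined by
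\[
\exists i\ \exists^\infty j_1\dots\exists^\infty j_k\quad\{j_1,\dots,j_k\}\in\Cal E_{x,i}.
\]
For fixed $i,j_1,\dots,j_k$ the last condition defines a compact set of points $x$. As a condition on $(x,i,j_1,\dots,j_k)$ it is thus $D_\Sigma$. Now apply Lemma \ref{lem:number}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The two cases exclude each other. If (U) fails, then (ii) holds by Proposition \ref{prop:wild}. Suppose (U) holds. By Dougherty and Miller \cite{DM}, a definable constructible set is a boolean combination of definable open sets. So atomic formulas define sets in $\mathfrak B$. By Proposition \ref{prop:projection}, all formulas do.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $K$ be given by any fast sequence for $\Cal R$. By cell decomposition $(\Cal R,K)$ is an expansion of $\OR$ by constructible sets. Corollary \ref{cor:induced} rules out case (ii) of Theorem C, so (i) holds. The required fast sequences were exhibited in Section \ref{sec:K}, and decidability is Proposition \ref{prop:decidable}.
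\end{proof}

\section{Expansions that define no Cantor set}\label{sec:D}

Fix a Borel set $Y\subseteq2^\N$. By \cite[13.7]{Kechris} there is a $G_\delta$ set $\Gamma\subseteq2^\N\times2^\N$ that the first projection maps bijectively onto $Y$. Write the complement of $\Gamma$ as a disjoint union of closed sets $X_m$, $m\in\N$. We will hide these data among the paths of three forests, adding so many other paths that no formula can single out the hidden ones.

A \textbf{tower} is an initial segment of $\N$, whose elements are called nodes, with the following structure. Each node has a sort in $\{0,1,2\}$ and a level in $\N$. A node $v$ of positive level has a predecessor $v^-<v$ of the same sort, one level lower. The words above, below and chain refer to the resulting forest order. A node $v$ of sort $i>0$ has a projection $\pi v$ of sort $i-1$ on the same level, and $\pi(v^-)=(\pi v)^-$. A \textbf{path} is an infinite chain closed under predecessors. The paths form a Polish subspace of $\PN$, and $\pi$ maps paths of positive sort continuously to paths. A path of sort $1$ is \textbf{special} if it is not the projection of a path. Let $\Cal T$ be the two-sorted structure of nodes and paths, with relations for $<$, the sorts, the predecessor, $\pi$ on nodes, and $\in$.

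\begin{prop}\label{prop:tower}
There is an infinite tower with the following properties.
\begin{itemize}
\item[(i)] Every non-empty set of paths definable in $\Cal T$ has an isolated point.
\item[(ii)] There is a continuous map $\iota$ from $2^\N$ to the paths of sort $0$ such that $x\in Y$ if and only if $\iota(x)$ is the projection of a special path.
\end{itemize}
\end{prop}

\subsection*{Conditions}
A \textbf{subtree} is a set $S$ of nodes in which exactly one element, the base, has no predecessor in $S$. We use three types of \textbf{threads}:
\begin{itemize}
\item type $0$: a subtree of sort $0$ that is a chain;
\item type $1$: $S\cup\pi S$, where $S$ is a subtree of sort $1$ that is a chain;
\item type $2$: $S\cup\pi S$, where $S$ is a subtree of sort $2$ on which $\pi^2$ is injective.
\end{itemize}

\begin{defn}
A \textbf{condition} consists of the following data.
\begin{itemize}
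\item[(a)] A finite tower, a height $l$ that bounds its levels, and a nondecreasing map $d:\{0,\dots,l\}\to\N$.
\item[(b)] For each node an ordinal $\leq\omega^2$, its tag. Nodes with tag $\omega^2$ are \textbf{hidden}.
\item[(c)] Pairwise disjoint threads, on each of which the tag is constant and less than $\omega^2$. The tag of $v$ is less than that of $v^-$, unless both are hidden or both lie in the same thread.
\item[(d)] For each hidden node of level $j$ a label $s$, $(s,t)$ or $(s,t,m)$, according to its sort. Here $s,t\in2^{d(j)}$, and in the last case $m\leq l$ and some point of $X_m$ extends $(s,t)$. Distinct nodes on one level have distinct labels. The predecessor and the projection of a hidden node are hidden. Their labels arise by restricting the strings and by dropping the last entry, respectively.
\end{itemize}
\end{defn}

A condition $q$ \textbf{extends} $p$ if $p$ arises by restricting $d$ to an initial segment and the other data to an initial segment of the nodes. In particular, the threads of $p$ are the non-empty traces of the threads of $q$, with the same types. The extension is \textbf{slow} if $d$ is constant from the height of $p$ on.

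A condition is \textbf{complete} if every label allowed by (d) occurs on each level, all threads of types $0$ and $1$ reach level $l$, and for each thread of type $2$ the set $\pi^2S$ contains all nodes above its base. We may raise the height of a condition, prolong $d$ at will, and then complete it by adding fresh nodes, treating the threads of type $2$ last.

A \textbf{block} of type $0$ is a singleton of sort $0$. A block of type $i=1,2$ is a set $\{v,\pi v\}$ with $v$ of sort $i$. A \textbf{pointed condition} $(p,U)$ is a condition $p$ with a set $U$ of disjoint blocks on level $l$, such that $\bigcup U$ is closed under $\pi$ and each block either consists of hidden nodes or lies in a thread of its own type. An extension $(q,V)$ of $(p,U)$ is a pointed condition with $q$ extending $p$, together with a choice, for each block of $U$, of a block of $V$ above it. The chosen block has the same type, and the two blocks are both hidden or lie in the same thread. The other blocks of $V$ are \textbf{new}. The extension is \textbf{simple} if it is slow and no new block is hidden.

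If $q$ is a complete slow extension of $p$, then there is exactly one extension $(q,V)$ of $(p,U)$ without new blocks. Indeed, hidden nodes must keep their labels, threads of types $0$ and $1$ do not branch, and within a thread of type $2$ a block is determined by its projection to sort $0$. We call this $V$ the \textbf{continuation} of $U$.

Write $(p,U)\equiv_n(p',U)$ if the two pointed conditions have the same tower and height, the same nodes with tags less than $\omega n$, and the same tags and threads on these nodes.

\begin{lem}\label{lem:retag}
Suppose $(p,U)\equiv_{n+1}(p',U)$, and let $(q,V)$ be an extension of $(p,U)$ of greater height $l$. Then $(p',U)$ has a simple extension $(q',V)\equiv_n(q,V)$, with the same choice of blocks.
\end{lem}
\begin{proof}
Call a tag low if it is less than $\omega(n+1)$, and high otherwise. Take $N\in\N$ such that $\omega n+N$ exceeds all low tags of $q$. Give $q'$ the tower and height of $q$, prolong the map $d$ of $p'$ constantly, and use the data of $p'$ on the old nodes. The other nodes fall into three classes.
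\begin{enumerate}
\item Nodes with low tags in $q$ keep their tags and threads.
\item Nodes on the way from a block of $U$ with high tag up to its chosen block in $V$, inclusive, receive the tag that this block has in $p'$. They join its thread in $p'$ or, if it is hidden in $p'$, copy its labels.
\item Each remaining node, say of level $j$, receives the tag $\omega n+N+(l-j)$. Each new block of $V$ in this class becomes a thread by itself. The other nodes of this class lie in no thread.
\end{enumerate}
Class (2) respects (d), because $\bigcup U$ is closed under $\pi$. It keeps $\pi^2$ injective on threads of type $2$, because distinct blocks of $U$ in such a thread have distinct projections to sort $0$.

It remains to compare the tag of an added node $v$ with that of $v^-$. If $v$ is in class (2), both are hidden or lie in one thread. If $v$ is in class (1), then either $v^-$ has a low tag in $q$ and nothing has changed, or $v^-$ now has tag at least $\omega n+N$. If $v$ is in class (3), then $v^-$ is in class (3) or has a high tag in $q'$. Hence (c) holds. No tag less than $\omega n$ was changed or created, so $(q',V)$ is as required.
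\end{proof}

\subsection*{Forcing}
Consider formulas of $\Cal T$ built with $\vee,\neg,\exists$, omitting equality of paths, which is definable. As parameters we allow natural numbers, and the nodes in $\bigcup U$ as names of paths. In an extension each name is replaced by the chosen node above it. We say that $(p,U)$ \textbf{forces}
\begin{itemize}
\item an atomic statement about numbers, if they are nodes of $p$ and it holds in $p$;
\item $k\in u$, if $k$ is equal to $u$ or below $u$;
\item a disjunction, if it forces a disjunct;
\item an existential statement, if it forces an instance with a number or a name as witness;
\item $\neg\varphi$, if no extension forces $\varphi$.
\end{itemize}
Forcing persists under extensions.

\begin{lem}\label{lem:simple}
If some extension of $(p,U)$ forces $\varphi$, then a simple extension does.
\end{lem}
\begin{proof}
By persistence, we may always take an extension that forces a formula to have greater height. If $\varphi$ has at most $n$ nested negations, then $\equiv_n$-equivalent pointed conditions agree on whether they force $\varphi$. This follows by induction on $\varphi$, using Lemma \ref{lem:retag} for negation. Now apply that lemma with $p'=p$.
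\end{proof}

Enumerate the formulas with numerical parameters and free path variables. We build a chain of complete conditions in rounds. In round $r$, first pass to a complete extension $p_r$ with a greater height and a greater last value of $d$. Then treat in turn the finitely many pairs $(U,\varphi)$, where $(p_r,U)$ is a pointed condition and $\varphi$ arises from one of the first $r$ formulas by substituting names from $\bigcup U$. If the current condition with the continuation of $U$ has an extension forcing $\varphi$, pass to a simple such extension and complete it. Otherwise do nothing. Our tower is the union of the chain.

Tags stabilize along each path. So a path is either hidden or eventually in one thread. Since $d$ is unbounded, the labels identify the hidden paths of the three sorts with the points of $2^\N$, of $2^\N\times2^\N$ and of $\bigcup_mX_m$. A thread of type $0$ yields one path. A thread of type $1$ yields a special path and its projection. A thread of type $2$ yields, over each path through the base of $\pi^2S$, one path of sort $2$ and its projection.

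It follows that $\pi$ is injective on paths of sort $2$ and on special paths. Hence the paths are partitioned into \textbf{path blocks}: the sets $\{z,\pi z\}$ with $z$ of sort $2$, the sets $\{y,\pi y\}$ with $y$ special, and the remaining singletons of sort $0$. Each path block is hidden or eventually lies in a thread of its own type.

A \textbf{configuration} $A$ is a finite union of path blocks that is closed under $\pi$. Let $p$ be a condition of the chain, of height $l$. We say that $A$ is located in $p$ if its nodes of level $l$ are distinct and form a pointed condition $(p,A_p)$, and each block of $A$ is hidden or stays in one thread from level $l$ on. By completeness, $A$ is located in all sufficiently late conditions. We say that $A$ forces a sentence with path parameters in $A$ if some such $(p,A_p)$ forces it, each path being named by its node of level $l$.

\begin{lem}\label{lem:truth}
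Let $\varphi$ be a sentence with path parameters in the configuration $A$. The following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ holds in $\Cal T$;
\item[(ii)] some configuration $B\supseteq A$ forces $\varphi$;
\item[(iii)] some configuration $B\supseteq A$ with no hidden path outside $A$ forces $\varphi$.
\end{itemize}
\end{lem}
\begin{proof}
In a sufficiently late round $r$ we treat $(A_{p_r},\varphi)$. If $p$ is the condition at that moment, then the continuation of $A_{p_r}$ is $A_p$. Either $(p,A_p)$ forces $\neg\varphi$, or the next condition $q$ gives a simple extension $(q,V)$ forcing $\varphi$. In the second case the new blocks of $V$ lie in threads. Following these threads gives a configuration $B$ with $B_q=V$, so (iii) holds.

The union of two configurations is a configuration, so by persistence $\varphi$ and $\neg\varphi$ cannot both satisfy (ii). Hence (ii) is equivalent to (iii), and exactly one of $\varphi$ and $\neg\varphi$ satisfies (ii). The equivalence with (i) now follows by induction on $\varphi$, for all $A$ at once. For the path quantifier, note that every path belongs to a configuration.
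\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $\iota(x)$ be the hidden path of sort $0$ given by $x$. The special paths over $\iota(x)$ are the hidden paths given by the pairs $(x,y)\in\Gamma$. This proves (ii).

For (i), let $P$ be a non-empty definable set of paths. We may assume that they have one sort. If $x$ is isolated in $\pi P$, then $P\cap\pi^{-1}(x)$ is open in $P$. By induction on the sort, and since $\pi$ is injective on paths of sort $2$, it suffices to consider $P\subseteq F$, where $F$ is either the set of paths of sort $0$ or the fiber of $\pi$ over one of them.

Suppose $P$ has no isolated point, and replace it by its closure in $F$. Then each non-empty open subset of $P$ is uncountable. Each thread contributes at most one path to $F$, so a path that is not hidden has a countable neighborhood in $F$. Thus all paths in $P$ are hidden. Let $A$ be a configuration containing the path parameters defining $P$. The sentence ``some element of $P$ is not in $A$'' is true. By Lemma \ref{lem:truth} it is forced by a configuration $B$ with no hidden path outside $A$, and hence has a witness in $B$. This witness is an element of $P$ that is not hidden, a contradiction.
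\end{proof}

\begin{proof}[Proof of Theorem D]
Take $(a_n)$ as in Lemma \ref{lem:fast}, so that $h$ is a homeomorphism onto $K\subseteq[0,1]$. Take the tower from Proposition \ref{prop:tower}. Let $\Cal C_1$ consist of all chains closed under predecessors, including the finite ones. Let $\Cal C_2$ consist of $\emptyset$, all singletons and all sets $\{v,\pi v\}$. For $i\leq2$ let $\Cal C_{3+i}$ consist of $\emptyset$ and the singletons of sort $i$. These five families are closed. Put $L_i:=h(\Cal C_i)$ and $E:=\bigcup_i(2i+L_i)$. Over $\OR$, the compact set $E$ is interdefinable with $(L_1,\dots,L_5)$.

Identify the node $n$ with $a_n$. Then the sorts and $\pi$ are definable in $(\OR,E)$. For $X\in\Cal C_1$ we have
\[
n\in X\iff\exists e\in L_1\quad a_n\leq h(X)-e\leq2a_n.
\]
From left to right, take $e=h(X\cap[0,n))$. Conversely, sets that differ before $n$ have images at distance at least $8a_n/3$, and $\sum_{j>n}a_j<a_n$. So the set of all $h(\pi y)$ with $y$ special is definable in $(\OR,E)$. Its preimage under $h\circ\iota$ is $Y$.

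The finite members of the $\Cal C_i$ are coded in $\Cal T$ by at most two nodes. By Corollary \ref{cor:induced}, if $Z\subseteq L_i$ is definable in $(\Cal R,E)$, then the set of paths in $h^{-1}(Z)$ is definable in $\Cal T$. It follows that a non-empty such $Z$ has an isolated point. Otherwise $\cl Z$ is a definable Cantor set, and removing the countably many finite sets from $h^{-1}(\cl Z)$ contradicts Proposition \ref{prop:tower}(i).

Let $W\subseteq\R^m\times L_i$ be definable and Borel. Its projection to $\R^m$ is analytic. By the last paragraph, this projection is the union, over all rational open intervals $I$, of the sets
\[
\{x:\text{there is exactly one }c\in I\text{ with }(x,c)\in W\}.
\]
These sets are coanalytic by Lusin's theorem on sets of unicity \cite[18.11]{Kechris}. Being analytic and coanalytic, the projection is Borel \cite[14.11]{Kechris}. By induction on the number of quantifiers, every bounded formula defines a Borel set. Proposition \ref{prop:bounded} finishes the proof.
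\end{proof}

\end{document}
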